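# The rare/weak spike phase transition, by transposing the data matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ke (2016) found the threshold for detecting many weak spikes in a Gaussian covariance matrix. We give a self-contained proof of her theorem in under a page. Add observations until the data matrix is square. The likelihood ratio is then unchanged by transposition, and its second moment factors exactly over the r² entries where r rows cross r columns. The only integral needed is a one-dimensional Gaussian integral. The same argument gives the limit law on the critical line and proves a conjecture from Ke's paper.

## 1. The theorem, previous work, and what is new

We observe an $n\times p$ matrix $X$. As in [1], we assume $p\ge n$; Section 3.1 removes this assumption. A prime denotes transposition. The two hypotheses are:

- Under $P_0$, the rows of $X$ are independent $N(0,I_p)$.
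- Under $P_1$, a $p\times r$ matrix $Q$ with orthonormal columns is drawn uniformly. Given $Q$, the rows are independent $N(0,I_p+\theta QQ')$, where $\theta=\delta/(1-\delta)$.

Ke's calibration, with $r$ rounded to an integer, is

$$p/n\to\gamma\ge1,\qquad r=n^{1-\beta},\qquad \delta=n^{-\alpha},\qquad \alpha,\beta\in(0,1).\tag{1}$$

For a test $\varphi(X)\in[0,1]$, the sum of the Type I and Type II errors is $\operatorname{err}(\varphi)=E_0\varphi+1-E_1\varphi$. For fixed $q>0$, the *trace test* rejects when

$$T:=\frac{\|X\|_F^2-np}{\sqrt{2np}}\ \ge\ t:=\sqrt{2q\log n}.$$

**Theorem 1** (Ke [1, Theorem 1.1]). *Assume (1) and let $n\to\infty$.*

*(a) If $\alpha+\beta>1$, then $\operatorname{err}(\varphi)\to1$ for every sequence of tests.*

*(b) If $\alpha+\beta<1$, then the level of the trace test tends to $0$ and its power tends to $1$.*

### Previous work

The difficulty is in part (a). Ke's proof, the only one I know of in the literature, has three stages:

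1. It replaces $Q$ by a truncated Gaussian matrix and compares the two experiments (her Lemmas 4.1 and 4.4).
2. It approximates the new likelihood ratio by the exponential of a linear spectral statistic (Lemmas 4.2 and 4.3). This needs a deviation inequality and an explicit Marchenko–Pastur integral.
3. It controls that statistic by a near-optimal convergence rate for the Marchenko–Pastur law (Theorem 3.2).

Earlier, Onatski, Moreira and Hallin [2, 3] treated fixed $r$ and $\theta$ through asymptotics of spherical integrals.

The standard alternative is to bound the second moment of the likelihood ratio, as in [4–7]. Here the usual calculation gives

$$E\det\big(I_r-\theta^2\,Q'\tilde Q\tilde Q'Q\big)^{-n/2},\tag{2}$$

where $\tilde Q$ is an independent copy of $Q$. One must then estimate or evaluate this integral over two random subspaces of growing dimension. Li and Woodruff [8, Theorem 4] reach the same detection scale by a truncated second moment, for the different prior with independent Gaussian spike vectors.

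### What is new

The main contribution is the proof in Section 2. It also uses the second moment, but a transposition removes the random subspaces before any integration takes place, so (2) never appears. The proof needs no determinant, Jacobian, truncation, concentration inequality or random matrix theory. The only property of Haar measure it uses is invariance. It gives the finite-sample bound

$$|\operatorname{err}(\varphi)-1|\le r\theta/2\qquad\text{for all tests }\varphi,\text{ whenever }n\le p\text{ and }r\theta\le\tfrac12.\tag{3}$$

The value of the second moment can also be recovered from classical multivariate analysis, and I do not claim it as a new integral formula. For $n=p$, (2) is a normalizing constant of Chikuse's matrix angular central Gaussian distribution [9]. The general form (6) below is a version of the generating function for zonal polynomials, which Takemura [10] develops using Gaussian matrices. We use neither result. To my knowledge, the transposition argument for the likelihood ratio and its application to this theorem are new.

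Section 3 contains by-products, including a proof of the conjecture in [1, Sections 4.1 and 4.8]. Theorem 1 does not depend on that section.

## 2. Proof of Theorem 1

### Part (a)

Under (1), $r\theta\sim n^{1-\alpha-\beta}\to0$, so it suffices to prove (3). A test that uses $n\le p$ rows is also a test that is given $p$ rows and ignores some of them. We may therefore assume $n=p$.

**The likelihood ratio.** Let $f(z)=\sqrt{1-\delta}\,e^{\delta z^2/2}$ be the density of $N(0,1+\theta)$ with respect to $N(0,1)$. For $z\sim N(0,1)$ and $\theta<1$,

$$Ef(z)=1,\qquad Ef(z)^2=\frac{1-\delta}{\sqrt{1-2\delta}}=(1-\theta^2)^{-1/2}.$$

Take $Q$ to be the first $r$ columns of a Haar orthogonal matrix $U$. Under $P_1$ and given $U$, the entries of $XU$ are independent centered Gaussians. Their variance is $1+\theta$ in the first $r$ columns and $1$ elsewhere. Since $x\mapsto xU$ preserves $P_0$, the likelihood ratio $L=dP_1/dP_0$ is

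$$L(x)=E_U\,\ell(xU),\qquad\text{where}\quad \ell(x)=\prod_{i\le p}\ \prod_{j\le r}f(x_{ij}).$$

**Transposition.** The function $\ell$ depends only on the lengths of the columns of $x$, so

$$\ell(Ax)=\ell(x)\quad\text{for every orthogonal }A.\tag{4}$$

Together with the invariance of Haar measure, this gives $L(AxB)=L(x)$ for all orthogonal $A,B$. Thus $L(x)$ depends only on the singular values of $x$. Since $x$ is square, $L(x)=L(x')$.

**The second moment.** Let $Z\sim P_0$, and let $U,V$ be Haar orthogonal, all three independent. Then $W=V'ZU$ also has independent $N(0,1)$ entries. By (4), $\ell(ZU)=\ell(W)$ and $\ell(Z'V)=\ell(W')$. Hence

$$E_0L^2=E\,[L(Z)L(Z')]=E\,[\ell(ZU)\,\ell(Z'V)]=E\,[\ell(W)\,\ell(W')].$$

Now $\ell(W)$ is the product of $f(W_{ij})$ over the first $r$ columns of $W$, and $\ell(W')$ is the product over the first $r$ rows. The $r^2$ entries in the corner occur twice, and every other entry occurs at most once. By independence,

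$$\boxed{E_0L^2=(1-\theta^2)^{-r^2/2}.}\tag{5}$$

**Conclusion.** For $r\theta\le\frac12$, Bernoulli's inequality gives $E_0L^2\le(1-r^2\theta^2)^{-1/2}\le1+r^2\theta^2$. Since $E_0L=1$, the Cauchy–Schwarz inequality gives

$$|\operatorname{err}(\varphi)-1|=\big|E_0\big[(\varphi-\tfrac12)(L-1)\big]\big|\le\tfrac12\sqrt{E_0L^2-1}\le r\theta/2.\qquad\blacksquare$$

### Part (b)

The squared length of an $N(0,\Sigma)$ vector has mean $\operatorname{tr}\Sigma$ and variance $2\operatorname{tr}\Sigma^2$. So under $P_0$, the statistic $T$ has mean $0$ and variance $1$. Under $P_1$, given any $Q$, it has variance at most $(1+\theta)^2$ and mean

$$\mu:=r\theta\sqrt{n/(2p)}.$$

Under (1), $\mu\sim n^{1-\alpha-\beta}/\sqrt{2\gamma}$, so $\mu-t\to\infty$. By Chebyshev's inequality, for large $n$,

$$P_0(T\ge t)\le\frac1{t^2}\to0,\qquad P_1(T<t)\le\frac{(1+\theta)^2}{(\mu-t)^2}\to0.\qquad\blacksquare$$

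This completes the proof of Theorem 1.

## 3. By-products

Write $\mathrm{TV}$ for total variation distance. Then

$$\sup_\varphi|\operatorname{err}(\varphi)-1|=\mathrm{TV}(P_1,P_0)=\tfrac12E_0|L-1|\le\tfrac12\sqrt{E_0L^2-1}.$$

### 3.1 Every aspect ratio

**Proposition 2.** *For all $n$, all $r\le p$ and $0<\theta<1$,*

$$E_0L^2\le\begin{cases}(1-\theta^2)^{-r^2n/(2p)}&\text{if }n\le p,\\[2pt] (1-n\theta^2/p)^{-r^2/2}&\text{if }n\ge p\text{ and }n\theta^2<p.\end{cases}$$

*Proof.* Given $Q$, a row has the law of $z+\sqrt\theta\,Qg$, where $z\in\mathbb R^p$ and $g\in\mathbb R^r$ are independent standard Gaussian vectors. Its likelihood ratio is therefore

$$k_Q(z)=E_g\exp\big(\sqrt\theta\,z'Qg-\theta\|g\|^2/2\big).$$

Let $\tilde Q,\tilde g$ be independent copies of $Q,g$, and let $c_1,\dots,c_r\in[0,1]$ be the singular values of $Q'\tilde Q$. Integrating over $z$, then $g$, then $\tilde g$ gives

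$$K_\theta:=E_z[k_Q(z)k_{\tilde Q}(z)]=E_{g,\tilde g}\,e^{\theta g'Q'\tilde Q\tilde g}=E_{\tilde g}\,e^{\theta^2\|Q'\tilde Q\tilde g\|^2/2}=\prod_{i\le r}(1-\theta^2c_i^2)^{-1/2}.$$

The rows are independent, so $E_0L^2=EK_\theta^n$, which is (2). Identity (5) says that $EK_\theta^p=(1-\theta^2)^{-r^2/2}$ for every $\theta\in(0,1)$.

If $n\le p$, Jensen's inequality gives $EK_\theta^n\le(EK_\theta^p)^{n/p}$.

If $n\ge p$, put $\eta=\theta\sqrt{n/p}<1$. Bernoulli's inequality gives $(1-\theta^2c_i^2)^{n/p}\ge1-\eta^2c_i^2$. Hence $K_\theta^n\le K_\eta^p$, and we apply (5) with $\eta$ in place of $\theta$. ∎

Consequently, for $\theta\le\frac12$ and any relation between $n$ and $p$, we have $\mathrm{TV}(P_1,P_0)\to0$ whenever $\mu\to0$. The proof of part (b) did not use $p\ge n$. So Theorem 1 holds for every $\gamma>0$, without assuming $p\ge n$.

### 3.2 Every spectrum

For a positive definite matrix $\Sigma$, let $M_\Sigma$ be the law of $X$ when $U$ is Haar orthogonal and, given $U$, the rows are independent $N(0,U\Sigma U')$. Let $G_s$ be the law with independent $N(0,s)$ entries, so that $G_1=P_0$.

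**Theorem 3.** *Let $s>0$, and let $H=\Sigma/s-I_p$ have eigenvalues $a_1,\dots,a_p$.*

*(a) If $n=p$ and all $|a_i|<1$, then*

$$\int\Big(\frac{dM_\Sigma}{dG_s}\Big)^2dG_s=\prod_{i,j=1}^p(1-a_ia_j)^{-1/2}.\tag{6}$$

*(b) If $n\le p$ and $\Delta:=|\operatorname{tr}H|+\operatorname{tr}H^2\le\frac12$, then $\mathrm{TV}(M_\Sigma,G_s)\le\Delta/2$.*

*Proof.* By scaling and Haar invariance, we may take $s=1$ and $H$ diagonal.

(a) The density of $N(0,1+a)$ with respect to $N(0,1)$ is

$$f_a(z)=(1+a)^{-1/2}\exp\Big(\frac{az^2}{2(1+a)}\Big).$$

For $|a|,|b|<1$, a one-dimensional Gaussian integral gives $Ef_a(z)f_b(z)=(1-ab)^{-1/2}$.

The likelihood ratio is $E_U\ell(xU)$, where now $\ell(x)=\prod_{i,j}f_{a_j}(x_{ij})$. This $\ell$ still satisfies (4). Exactly as in Section 2, the second moment equals

$$E[\ell(W)\ell(W')]=\prod_{i,j}E\big[f_{a_j}(W_{ij})f_{a_i}(W_{ij})\big]=\prod_{i,j}(1-a_ia_j)^{-1/2}.$$

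(b) As before, we may assume $n=p$. We have $|a_ia_j|\le\operatorname{tr}H^2\le\frac12$, and $-\log(1-x)\le x+x^2$ for $|x|\le\frac12$. So the logarithm of (6) is at most

$$\tfrac12\big[(\operatorname{tr}H)^2+(\operatorname{tr}H^2)^2\big]\le\Delta^2/2.$$

Therefore $\mathrm{TV}(M_\Sigma,G_s)\le\frac12(e^{\Delta^2/2}-1)^{1/2}\le\Delta/2$. ∎

For finitely many fixed subcritical spikes, the limiting variance of the log-likelihood ratio found in [3] is $-\frac12\sum_{i,j}\log(1-a_ia_j/\gamma)$. Identity (6) is an exact finite-sample counterpart of that formula at $\gamma=1$.

### 3.3 The critical line and Ke's conjecture

Ke's *Gaussian proxy* $\tilde P_1$ is defined as follows. Let $Y$ be a $p\times r$ standard Gaussian matrix and put $B=(\delta/p)YY'$. Set $\tilde\Sigma=(I_p-B)^{-1}$ if $\|B\|\le\frac14$, and $\tilde\Sigma=I_p$ otherwise. Given $\tilde\Sigma$, the rows of $X$ are independent $N(0,\tilde\Sigma)$. Write $\tilde L=d\tilde P_1/dP_0$.

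For $\alpha>\max\{1-5\beta/4,\,(1-\beta)/2\}$, Ke proves that $E_0|L-1|-E_0|\tilde L-1|\to0$. She conjectures the stronger statement $E_0|L-\tilde L|\to0$. Part (iii) below proves this on the larger region $\alpha>(1-\beta)/2$. Part (ii) contains her Theorem 1.6 on the critical line.

**Corollary 4.** *Let $n\to\infty$ with $n\le p$ and $r\theta^2\to0$. Under (1), the last condition means $\alpha>(1-\beta)/2$. Put $s=1+r\theta/p$.*

*(i) For large $n$, $\mathrm{TV}(P_1,G_s)\le r\theta^2/2$. Thus the spikes cannot be distinguished from a uniform increase of the noise variance.*

*(ii) If $\mu\to\tau\in(0,\infty)$, then $\log L$ converges in law to $N(-\tau^2/2,\tau^2)$ under $P_0$ and to $N(\tau^2/2,\tau^2)$ under $P_1$.*

*(iii) $E_0|L-\tilde L|\to0$.*

*Proof.* (i) For $\Sigma=I_p+\theta QQ'$, we have $\operatorname{tr}H=0$ and $\operatorname{tr}H^2=s^{-2}r\theta^2(1-r/p)\le r\theta^2$. Apply Theorem 3(b).

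(ii) Let $\Lambda=dG_s/dP_0$. Since $s-1=\mu\sqrt{2/(np)}\to0$,

$$\log\Lambda=\frac{\mu}{s}\,T+\frac{np}{2}\Big(1-\frac1s-\log s\Big)=(\tau+o(1))\,T-\frac{\tau^2}{2}+o(1).$$

By the central limit theorem, $T$ converges in law to $N(0,1)$ under $P_0$ and to $N(\tau,1)$ under $G_s$. So $\log\Lambda$ has the two stated limits under $P_0$ and $G_s$, respectively. By (i),

$$E_{G_s}|L/\Lambda-1|=E_0|L-\Lambda|\to0.$$

Hence $L/\Lambda\to1$ in probability under $G_s$. The same holds under $P_0$, because $\log\Lambda$ is tight under $P_0$. Finally, (i) transfers the limit law from $G_s$ to $P_1$.

(iii) The variable $\operatorname{tr}B=(\delta/p)\|Y\|_F^2$ has mean $r\delta$ and variance $2r\delta^2/p\to0$. Summing the squared inner products of the columns of $Y$ gives

$$E\operatorname{tr}B^2=\frac{\delta^2}{p^2}\big[rp(p+2)+r(r-1)p\big]\le3r\delta^2\to0.$$

In particular, $\|B\|\le\frac14$ with probability tending to one. On that event, the identity $(1-b)^{-1}-1=b+b^2/(1-b)$, applied to the eigenvalues of $B$, yields

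$$|\operatorname{tr}(\tilde\Sigma-I_p)-\operatorname{tr}B|\le2\operatorname{tr}B^2,\qquad\|\tilde\Sigma-I_p\|_F^2\le4\operatorname{tr}B^2.$$

Also, $r\theta-r\delta=r\theta\delta\to0$ and $\|(s-1)I_p\|_F^2=r^2\theta^2/p\le r\theta^2\to0$. Since $s\ge1$, the matrix $\tilde H=\tilde\Sigma/s-I_p$ therefore satisfies

$$|\operatorname{tr}\tilde H|+\operatorname{tr}\tilde H^2\to0\quad\text{in probability}.$$

By Theorem 3(b), $\mathrm{TV}(M_{\tilde\Sigma},G_s)\to0$ in probability.

The law of $\tilde\Sigma$ is invariant under orthogonal conjugation, so $\tilde P_1=E\,M_{\tilde\Sigma}$. By convexity and bounded convergence,

$$\mathrm{TV}(\tilde P_1,G_s)\le E\,\mathrm{TV}(M_{\tilde\Sigma},G_s)\to0.$$

Combining this with (i) gives $E_0|L-\tilde L|=2\,\mathrm{TV}(P_1,\tilde P_1)\to0$. ∎
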